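# Provable Gaps Between Bases in Quantum Optimal Control, and a Basis That Closes Them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient-free Quantum Optimal Control (QOC) assembles pulses from randomly drawn basis functions. Numerical benchmarks of the dCRAB algorithm have found speed-ups of up to a factor of 10 from the choice of basis. We prove that this factor is unbounded. For almost every state transfer with sufficiently many levels, the local convergence period of the Fourier basis grows linearly with the bandwidth, while those of the sinc and sigmoid bases stay bounded. For a solvable multimode system of fixed size, each of the three bases can lose to another by a power of the bandwidth, whatever the inner optimiser. A mixture can beat all three by an unbounded factor, but it can also fail. We then introduce the comb basis. On any multimode problem with resolved frequencies and $m$ real error channels, it reaches infidelity $\varepsilon$ in $O(m\log(1/\varepsilon))$ evaluations without knowing the frequencies or couplings. Every black-box method needs of order $m$ evaluations.

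## I. INTRODUCTION

In closed-loop QOC, every value of the figure of merit (FoM) has to be measured, so the number of evaluations limits what can be optimised. The dressed Chopped RAndom Basis algorithm (dCRAB) [1–3] varies a few random basis functions at a time and replaces them when progress stalls. The replacement removes false traps caused by truncating the basis [1], but that result gives no convergence rate.

Pagano et al. [4] compared the Fourier, sinc and sigmoid bases numerically. The sinc basis was fastest for an Ising chain, and the sigmoid basis was about ten times faster than the others for a qutrit gate. They recommended choosing the basis for each problem and asked what combinations of bases could achieve. Further numerical comparisons appear in Ref. [5]. When a good model is available, search directions can instead be computed from its Jacobian or Hessian [6,7]. We are not aware of a proven separation between dCRAB bases, or of a model-free basis with a near-optimal guarantee.

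*Motivation –* Benchmarks leave three questions open. How large can the gap between bases be? Could a better inner optimiser remove it? Must the basis be tailored to the problem at all?

*Approach –* We measure how well the randomly drawn functions cover the space of errors. The resulting upper bound, Theorem 1(a), is the standard estimate for randomised projection methods [8,9]; see also Ref. [10]. Our lower bounds use an elementary power-sum inequality of Turán's type [11]. The comb basis adapts two ideas from other fields: sparse mutations for hidden variables with unknown weights [12,13], and the isolation of frequencies by flat filters in sparse Fourier transforms [14]. The main new results are the separations in Theorems 3 and 4 and the guarantee in Theorem 5. All results are analytical.

*Outline –* Sec. II defines the bases. Sec. III states the results for generic state transfers and for multimode systems. Sec. IV draws practical consequences, and Secs. V and VI give the conclusion and outlook. The Supplementary Material contains the proofs.

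## II. BASES

We consider one real control $c\in L^2[0,T]$ and a FoM $J(c)$. The symbol $\Omega$ always denotes the bandwidth $\omega_{\max}$, and $k$ is the number of optimisation parameters. Superiteration $i$ independently draws a space $V_i$ spanned by $k$ functions and sets
$$c_i=c_{i-1}+u_i,\qquad u_i\in V_i .$$

A *basis* is the probability law of $V_i$. A *mixture* picks one of several bases at random in each superiteration. The inner optimiser that selects $u_i$ is *monotone* if it never increases $J$. This includes every method that keeps its best pulse. It is *exact* if it minimises $J$ over $u_i\in V_i$.

The first three bases are those of Ref. [4]. Their superparameters $s$ are independent, and are drawn either uniformly from the whole range or uniformly from equal bins, one per bin. For these bases we take $k$ even.

### A. Fourier

There are $k/2$ frequencies $s\in(0,\Omega)$, each contributing $\cos st$ and $\sin st$.

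### B. Sinc

There are $k$ times $s\in(0,T)$, each contributing $f_s(t)=\sin(\Omega(t-s))/(\Omega(t-s))$.

### C. Sigmoid

There are $k-1$ times $s\in(0,T)$, each contributing
$$f_s(t)=\tfrac12\left[1+\operatorname{erf}\frac{t-s}{\sqrt2\,\sigma}\right],\qquad \sigma=\frac{\sqrt{2\ln5}}{\Omega}.$$
The element $f_0$ is always included.

### D. Comb

A comb contains many frequencies at once, but only a fraction $p$ of those available. We use two versions.

*Harmonic comb.* Let $T=2\pi$. Keep each function $\cos lt$ and $\sin lt$, for integers $1\le l\le\Omega$, independently with probability $p$. Then $V$ is spanned by $k$ independent Gaussian combinations of the kept functions.

*Windowed comb.* Fix a resolution $\Delta$ and an even integer $q$. Cover $[0,\Omega]$ with cells $[lh,(l+1)h)$, where $l\ge0$ and $h=\Delta/2$, and keep each cell independently with probability $p$. Let $\chi$ be the indicator function of the kept cells, convolved with the probability density
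$$K(\omega)\propto(\sin y/y)^q,\qquad y=\omega T/(2q).$$
Define
$$\psi(t)=\frac1{2\pi}\int\chi(\omega)\,e^{-i\omega(t-T/2)}\,d\omega .$$
This function is supported in $[0,T]$, because the Fourier transform of $K$ is supported in $[-T/2,T/2]$. The space $V$ is spanned by $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$ for $k/2$ independent draws.

## III. TEST PROBLEMS

Call a problem *linear* if $J$ is a strictly increasing function of $|r|$, where $r=Lc-b\in\mathbb R^m$ and $L$ is a bounded linear map onto $\mathbb R^m$. We normalise $|r_0|=1$ and say that a run has converged once $|r|\le\delta<1$.

The **convergence probability** $P_c(N)$ is the probability of converging within $N$ superiterations. The **convergence period** $\nu_c$ is the least $N$ with $P_c(N)\ge1/2$. Ref. [4] counts evaluations and takes the median over converged runs only. Each superiteration costs at least one evaluation, so our upper bounds on $P_c(N)$ also apply to a budget of $N$ evaluations.

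Let $P$ be the orthogonal projector onto $LV$. For unit vectors $v\in\mathbb R^m$, define
$$\Pi=\mathbb E P,\qquad \lambda=\lambda_{\min}(\Pi),\qquad \mu(v)=\mathbb E|Pv| .$$
We call $\lambda$ the **coverage**. It satisfies $\lambda\le\mu(v)$. Since $\operatorname{tr}P\le k$, every basis has $\lambda\le k/m$.

**Theorem 1.** Consider a linear problem.

(a) An exact optimiser gives $P_c(N)\ge1-(1-\lambda)^N/\delta^2$.

(b) If $|\langle v,r_0\rangle|\ge\delta+t$ with $t>0$, every monotone optimiser gives $P_c(N)\le2N\mu(v)/t$.

(c) If $r_0$ is uniform on the unit sphere and $m\ge3$, every monotone optimiser gives
$$P_c(N)\le\sqrt m\,\delta+3m^{1/4}\sqrt{N\mu(v)}.$$

Thus $\nu_c\le\lceil\lambda^{-1}\ln(2/\delta^2)\rceil$ for an exact optimiser. For random targets and $\sqrt m\,\delta<1/2$, no monotone optimiser achieves a period below a constant times $1/\mu(v)$.

These bounds extend locally to nonlinear problems. Call $c_*$ a *regular solution* if $J=|R|^2$ near $c_*$, where $R$ is a smooth map into $\mathbb R^m$, $R(c_*)=0$, and $L=DR(c_*)$ is onto.

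**Proposition 2.** Start at $c_0=c_*+\tau w$, where $r_0=Lw$ is a unit vector. Restrict updates to $\|u_i\|\le J(c_{i-1})^{1/3}$, and define convergence by $J\le\delta^2J(c_0)$. As $\tau\to0$:

- Theorem 1(a) holds with any $\lambda'\in(0,\lambda)$ in place of $\lambda$, up to an additive $o(1)$ that is uniform in $N$ and $\delta$.
- Theorem 1(b) holds for each fixed $N$, up to an additive $o(1)$.

### A. Generic State Transfer

Let $H=H_0+c(t)H_1$ act on $d$ levels, with $\hbar=1$. The FoM is $J=1-|\langle\phi|U(T,0)|\psi_0\rangle|^2$, where $\phi$ is the state produced by a smooth pulse $c_*$.

Take $R$ to be the component of the final state orthogonal to $\phi$, after making the overlap with $\phi$ positive. Then $m=2d-2$ and $Lu=\int_0^T\ell(t)u(t)\,dt$, where
$$\ell(t)=-i\,(1-|\phi\rangle\langle\phi|)\,U(T,t)H_1U(t,0)|\psi_0\rangle \tag{1}$$
is evaluated along $c_*$. We regard complex vectors as real vectors throughout.

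**Theorem 3.** Fix $T$, an even $k$, a dimension $d>2k$, and a finite-dimensional space of smooth pulses from which $c_*$ is taken. For almost all $(H_0,H_1,\psi_0,c_*)$, the solution $c_*$ is regular, and there are a unit vector $v$ and constants $C,C'>0$ such that, for all large $\Omega$,
$$\frac{C'}{\Omega}\le\lambda_{\rm Fourier}\le\mu_{\rm Fourier}(v)\le\frac C\Omega,\qquad \lambda_{\rm sinc},\ \lambda_{\rm sigmoid}\ge C' .$$
The same bounds hold at any regular solution with smooth $\ell$ and $m>2k$, provided the $2k$ vectors $\ell^{(j)}(0),\ell^{(j)}(T)$, $0\le j<k$, are linearly independent.

Combine this with Proposition 2, taking $\tau\to0$ first. For an initial error along $v$, the Fourier basis needs a number of superiterations proportional to $\Omega$, whatever the monotone optimiser. With an exact optimiser, the other two bases need $O(\log(2/\delta))$ for every initial direction. The theorem allows arbitrarily strong driving.

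### B. Multimode System

For global statements we use $M$ driven modes with distinct positive frequencies,
$$H=\sum_{j=1}^M\omega_ja_j^\dagger a_j+c(t)\sum_{j=1}^Mg_j(a_j+a_j^\dagger),\qquad g_j>0 .$$

Write $\hat c(\omega)=\int_0^Te^{i\omega t}c(t)\,dt$. The vacuum evolves into a coherent state with amplitudes $-ie^{-i\omega_jT}g_j\hat c(\omega_j)$. Absorbing the phases into the target, the infidelity with a coherent target state is
$$J=1-e^{-|Lc-b|^2},\qquad (Lc)_j=g_j\hat c(\omega_j),\qquad m=2M .$$

This problem is exactly linear, and $J\le\varepsilon$ corresponds to $\delta^2=-\ln(1-\varepsilon)$. Since $-\ln(1-J)$ is quadratic in the amplitudes, $(k+1)(k+2)/2$ evaluations suffice for an exact superiteration. No step restriction is needed.

Up to phases, the same $L$ results from Eq. (1) for $M+1$ levels when $c_*=0$ and $\psi_0$ is the ground state. The $\omega_j$ are then the excitation energies, and $g_j=|\langle j|H_1|0\rangle|$. By Proposition 2, the bounds on $\lambda$ and $\mu$ below also govern such finite systems locally.

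Consider first one family of fixed size $m=4k+4$. Let $T=2\pi$, and let $\Omega$ be a large even integer. The mode frequencies $n$ form a low block and a high block:
$$n\in\{1,\dots,k+1\}\cup\{\tfrac\Omega2+1,\dots,\tfrac\Omega2+k+1\},\qquad g_n=n^\gamma,\quad 0\le\gamma\le2 .$$

**Theorem 4.** Fix an even $k$ and $0<\theta<1$. The following hold for large $\Omega$, with constants independent of $\Omega$.

(a) Each basis has a unit vector $v$ for which
$$\mu_{\rm Fourier}(v)\le C\Omega^{-1},\qquad \mu_{\rm sinc}(v)\le C\Omega^{-\theta\min(\gamma,1)},\qquad \mu_{\rm sigmoid}(v)\le C\Omega^{-\theta|1-\gamma|/2}.$$

(b) The coverage is bounded below by a positive constant for the sinc basis at $\gamma=0$, for the sigmoid basis at $\gamma=1$, and for their equal mixture at every $\gamma\in[0,1]$.

(c) At $\gamma=2$, every mixture of the three bases has $\mu(v)\le C\Omega^{-\theta/2}$ for some $v$.

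| Basis | $\gamma=0$ | $\gamma=1/2$ | $\gamma=1$ | $\gamma=2$ |
|---|---|---|---|---|
| Fourier | $\Omega$ | $\Omega$ | $\Omega$ | $\Omega$ |
| sinc | **bounded** | $\Omega^{1/2}$ | $\Omega$ | $\Omega$ |
| sigmoid | $\Omega^{1/2}$ | $\Omega^{1/4}$ | **bounded** | $\Omega^{1/2}$ |
| sinc–sigmoid mixture | **bounded** | **bounded** | **bounded** | $\Omega^{1/2}$ |
| harmonic comb | **bounded** | **bounded** | **bounded** | **bounded** |

*Table I. Evaluations needed for random targets at a fixed small threshold. Powers are lower bounds for every monotone optimiser, up to constants and an arbitrarily small loss in the exponent. Bounded entries are attained by the exact optimiser.*

At $\gamma=1/2$, the convergence probability of all three pure bases falls to the level of a lucky initial guess for any fixed budget, while the mixture remains efficient. At $\gamma=2$, the mixture fails too. The last row follows from the next theorem.

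**Theorem 5.** Let $k\le m$.

(a) Let $T=2\pi$, let the frequencies be any distinct integers in $[1,\Omega]$, and let the couplings be arbitrary. The harmonic comb has

- $\lambda\ge k/(4m)$ for $p=k/(2m)$;
- $\lambda\ge(1-k^{-1/3})^2\,k/m$ for $p=(k-k^{2/3})/m$;
- $\lambda\ge1/(\mathrm e\,m)$ for $k=1$ and $p=1/m$.

(b) Let the frequencies be any real numbers in $[\Delta,\Omega]$ that are at least $\Delta$ apart, and let $\max_jg_j/\min_jg_j\le G$. If $2^q\ge180\,GM$ and $\Delta T\ge24q$, the windowed comb with even $k$ and $p=1/m$ has $\lambda\ge k/(20m)$.

No basis has coverage above $k/m$, even one designed with full knowledge of the system. The combs reach this limit within a constant factor, and the ratio in (a) tends to one for large $k$.

Taking $k=1$ in (a) or $k=2$ in (b), dCRAB converges with probability at least $1/2$ in
$$O\big(m\log(2/\delta)\big)\ \text{evaluations},$$
with an absolute constant. For comparison, reconstructing the Hessian by interpolation takes of order $m^2$ evaluations. Our last result shows how little room is left.

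**Theorem 6.**

(a) Let $b$ be uniform on the unit sphere. Any algorithm, even one that knows $L$, finds a pulse with $|Lc-b|\le\delta$ among its first $N$ evaluations with probability at most $N/[m(1-\delta^2)]$.

(b) Fix $T$ and any basis with $k$ parameters. For almost every choice of $k+1$ frequencies, the couplings $(g,1,\dots,1)$ give $\mu(v)\to0$ as $g\to0$, where $v$ lies in the weak mode.

Thus the comb is optimal among all black-box methods up to the logarithm. For arbitrary frequencies, some relation between duration and coupling ratio is necessary. Theorem 5(b) requires only a logarithmic one.

## IV. DISCUSSION

A basis is slow when its elements seldom address some error direction without causing much larger errors in others. Sinc elements favour strongly coupled modes. Sigmoid elements favour modes with large $g_j/\omega_j$. Most Fourier elements are off resonance and act only through the ends of the pulse. A comb has enough teeth to meet a resonance, and few enough to miss the competing ones. **For resolved spectra, the number of error channels suffices to choose a near-optimal basis.**

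The matrix $\Pi$ is linear in the mixing weights. An equal mixture of $B$ bases therefore retains at least $1/B$ of the best coverage, and Theorem 4 shows that it can gain an unbounded factor. **When the structure is unknown, mixing bases costs at most a constant factor in coverage.**

Ref. [4] suggests choosing the basis on a simplified problem. This requires care. If the high block is removed, the proof of Theorem 4(b) gives bounded periods for both the sinc and sigmoid bases at $\gamma=0$ and $\gamma=1$. The truncated model therefore hides both divergences.

The results have several limits.

- Evaluations are noiseless.
- The nonlinear statements are local, and their upper bounds count exact superiterations.
- The separations concern $k<m$, as in the four-qubit benchmark of Ref. [4]. They do not explain differences observed for $k\ge m$, and we have not checked the hypothesis of Theorem 3 for that Ising chain.
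- The comb spends pulse energy on frequencies that drive no transition.

## V. CONCLUSION

The dependence of dCRAB on its basis is not limited to a constant factor. It grows as a power of the bandwidth, occurs generically, and cannot be removed by a monotone inner optimiser. Mixtures can outperform all their components but do not always suffice. For multimode problems with resolved frequencies, the comb basis removes the dependence on bandwidth and couplings and uses a nearly optimal number of evaluations.

## VI. OUTLOOK

The sinc and sigmoid exponents in Theorem 4 may not be sharp. It also remains open whether the comb guarantee extends to strong driving, where each error channel responds to many frequencies, and how it changes under amplitude limits and measurement noise.

## SUPPLEMENTARY MATERIAL

Constants $C$ may change from line to line. They never depend on $\Omega$ or on the drawn superparameters.

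### I. Proofs of Theorem 1 and Proposition 2

*Theorem 1.* An exact step gives $r_i=(1-P_i)r_{i-1}$. Hence $\mathbb E|r_i|^2\le(1-\lambda)\,\mathbb E|r_{i-1}|^2$, and Markov's inequality proves (a).

A monotone step $r_i-r_{i-1}$ lies in the range of $P_i$ and has norm at most 2. Convergence therefore implies
$$t\le|\langle v,r_N-r_0\rangle|\le2\sum_{i=1}^N|P_iv| . \tag{S1}$$
Markov's inequality proves (b).

For uniform $r_0$, the density of $\langle v,r_0\rangle$ is at most $\sqrt{m/2\pi}$. Thus $P_c(N)\le\sqrt m(\delta+t)+2N\mu(v)/t$. Minimising over $t$ proves (c). ∎

*Proposition 2.* Put $\eta=(\lambda-\lambda')/2$. Choose $\Lambda$ so that the pseudoinverse $(L|_V)^+$ has norm at most $\Lambda$ with probability at least $1-\eta$.

On that event, consider the trial update $u=-(L|_V)^+R(c)$, which has norm at most $\Lambda\sqrt{J(c)}$. For $c$ in a ball of sufficiently small radius $\rho$ about $c_*$, this update is admissible, and Taylor's formula gives
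$$R(c+u)=(1-P)R(c)+O\big(\rho\sqrt{J(c)}\big).$$
Shrinking $\rho$, the new FoM is at most $|(1-P)R(c)|^2+\eta J(c)$. Off that event, $J$ does not increase. Its conditional expectation therefore contracts by $1-\lambda'$ while the iterate stays in the ball.

By Jensen's inequality, the expected path length up to the first exit is at most $J(c_0)^{1/3}\sum_{i\ge0}(1-\lambda')^{i/3}$. This tends to zero with $\tau$, so the exit probability does too. Markov's inequality gives the first claim.

For fixed $N$, all iterates lie within $O(\tau^{2/3})$ of $c_*$. Hence $R(c_i)/\tau=r_i+O(\tau^{1/3})$, where $r_i=L(c_i-c_*)/\tau$. Thus (S1) holds up to $o(1)$, which gives the second claim. ∎

### II. Proof of Theorem 3

We use three elementary facts here and in Supplementary Material III. First,
$$|Pv|=\sup_{u\in V,\ Lu\ne0}\frac{|\langle v,Lu\rangle|}{|Lu|}. \tag{S2}$$

Second, let $P_s$ project onto the responses of the elements with a single superparameter $s$. Then $P\succeq P_s$ for each drawn $s$. Averaging over the superparameters gives
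$$\Pi\succeq\mathbb E_sP_s,\qquad s\text{ uniform on its range}. \tag{S3}$$

Third, let $p_n=\sum_{i=1}^{k}a_iz_i^n$ with $|z_i|\le1$. Combining $p_{n_0},\dots,p_{n_0+k-1}$ with the coefficients of $\prod_{j\ne i}(z-z_j)$ isolates the $i$th term. Therefore
$$|a_iz_i^{n_0}|\prod_{j\ne i}|z_i-z_j|\le2^{k-1}\max_{0\le l<k}|p_{n_0+l}| . \tag{S4}$$

*Lower bounds on the coverage.* Since $L$ is onto, $\langle v,\ell\rangle$ is a nonzero function for every unit $v$. Its Fourier transform is entire and cannot vanish on an interval. So $\int_0^1P_s\,ds$ is positive definite for the Fourier basis, and (S3) gives $\lambda_{\rm Fourier}\ge C'/\Omega$.

For $0<s<T$ and $\Omega\to\infty$, the sinc response $(\Omega/\pi)Lf_s$ tends to $\ell(s)$, and the sigmoid response $Lf_s$ tends to $\int_s^T\ell$. Neither limiting curve lies in a hyperplane through the origin. Restrict (S3) to those $s$ at which the limit is nonzero. By dominated convergence, this lower bound tends to a positive definite matrix.

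*Upper bound for the Fourier basis.* Let $\rho=\min_is_i$. Assume that $\rho\ge1$ and that the frequencies are at least 1 apart. This fails with probability $O(1/\Omega)$.

Write $u=\sum_{\nu=1}^ka_\nu e^{i\xi_\nu t}$, where the $\xi_\nu$ are the numbers $\pm s_i$, and put $x_\nu=i/\xi_\nu$. Integration by parts gives
$$Lu=\sum_{j=0}^{2k}\big[\alpha_j\ell^{(j)}(0)-\beta_j\ell^{(j)}(T)\big]+O\Big(\sum_\nu|a_\nu||\xi_\nu|^{-2k-1}\Big),$$
with real coefficients
$$\alpha_j=\sum_\nu a_\nu x_\nu^{j+1},\qquad \beta_j=\sum_\nu a_\nu e^{i\xi_\nu T}x_\nu^{j+1}.$$

Let $Y=\max_{j<k}\max(|\alpha_j|,|\beta_j|)$. Both sequences obey the linear recurrence with characteristic polynomial $\prod_i(x^2+s_i^{-2})$. Its non-leading coefficients are $O(\rho^{-2})$, so the terms with $k\le j\le2k$ are $O(\rho^{-2}Y)$.

For $\nu'\neq\nu$ we have $|x_\nu-x_{\nu'}|\ge1/(2\xi_\nu^2)$. Then (S4) gives $|a_\nu|\le C|\xi_\nu|^{2k-1}Y$, so the remainder is also $O(\rho^{-2}Y)$.

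Choose a unit $v$ orthogonal to the $2k$ endpoint vectors with $j<k$. Then $|\langle v,Lu\rangle|\le C\rho^{-2}Y$. By their linear independence, $|Lu|\ge Y/C$ once $\rho$ exceeds a constant. Thus (S2) gives $|Pv|\le\min(1,C\rho^{-2})$. Each frequency has density $O(1/\Omega)$, so $\mu(v)=O(1/\Omega)$.

*Genericity.* Consider the Gram determinant of the endpoint vectors, and the sum of the principal minors of order $2d-2$ of $\int\ell\ell^{\mathsf T}dt$. Both are real-analytic on the connected manifold of parameters $(H_0,H_1,\psi_0,c_*)$. They are nonzero exactly when independence and regularity hold, respectively. It therefore suffices to find one instance with both properties.

Take $c_*=0$, $\psi_0=|0\rangle$, $H_0=\operatorname{diag}(0,\omega_1,\dots,\omega_{d-1})$ and $\langle j|H_1|0\rangle=1$. Up to fixed phases, $\ell_j(t)=e^{i\omega_jt}$. Distinct positive frequencies give regularity.

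A linear dependence of the endpoint vectors is a pair of real polynomials $A,B$ of degree below $k$ such that
$$A(i\omega_j)+B(i\omega_j)e^{i\omega_jT}=0\quad\text{for all }j.$$
For $(A,B)\ne0$, the left side is a nonzero entire function of the frequency. Each successive frequency can therefore be chosen to reduce the dimension of the solution space, until that space is zero. Its initial dimension is $2k\le d-1$, so there are enough frequencies. ∎

### III. Proof of Theorem 4

For the sinc and sigmoid bases, write $z=e^{is}$, $\rho_s=\min(s,2\pi-s)$ and $\rho=\min_i\rho_{s_i}$.

*Part (a), Fourier basis.* If $f''=-s^2f$, two integrations by parts give
$$(n^2-s^2)\hat f(n)=[f']_0^{2\pi}-in[f]_0^{2\pi}.$$
For $u\in V$, the product $Q(n)\operatorname{Re}\hat u(n)$, with $Q(n)=\prod_i(n^2-s_i^2)$, is therefore a polynomial in $n$ of degree at most $k-2$. It is annihilated by the difference weights $w_n=(-1)^n\binom{k-1}{n-1}$, $1\le n\le k$.

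If $s_{\min}=\min_is_i\ge2k$, then $Q(n)/Q(1)=1+O(s_{\min}^{-2})$ for these $n$. Hence
$$\Big|\sum_nw_n\operatorname{Re}\hat u(n)\Big|\le Cs_{\min}^{-2}|Lu| .$$
Let $v$ be the real unit vector proportional to $(w_n/g_n)_{n\le k}$. Then $|Pv|\le\min(1,Cs_{\min}^{-2})$, and $\mu(v)\le C/\Omega$. This $v$ lies in the low block.

*Part (a), sinc basis.* Extend the integral defining $\hat f_s(n)$ to the real line. Bound the two tails using $|\int_a^\infty e^{i\xi x}x^{-1}dx|\le2/(|\xi|a)$ and $\Omega-n\ge\Omega/4$. This gives
$$(\Omega/\pi)\hat f_s(n)=z^n+O\big(1/(\Omega\rho_s)\big). \tag{S5}$$

Write $u=(\Omega/\pi)\sum_ia_if_{s_i}$, and set
$$a=\max_i|a_i|,\qquad D=\min_i\prod_{j\ne i}|z_i-z_j| .$$
Applying (S4) to the high block gives
$$aD\le C\Omega^{-\gamma}|Lu|+Ca/(\Omega\rho).$$

If $\Omega\rho D$ exceeds a sufficiently large constant, then $a\le C\Omega^{-\gamma}|Lu|/D$. In that case (S5) also bounds the low components of $Lu$ by $Ca$. For every unit $v$ in the low block, we obtain
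$$|Pv|\le\min\big(1,\ C\Omega^{-\min(\gamma,1)}/(\rho D)\big).$$
This bound is trivial in the remaining case, where $\Omega\rho D$ is bounded.

Finally, $\min(1,x)\le x^\theta$ and $\mathbb E(\rho D)^{-\theta}<\infty$. To check finiteness, bound $(\rho D)^{-\theta}$ by $\sum_{l,i}\rho_{s_l}^{-\theta}\prod_{j\neq i}|z_i-z_j|^{-\theta}$. Integrate first over the $s_j$ with $j\ne i,l$, then over $s_i$, and last over $s_l$ if $l\ne i$. Each step meets only an integrable singularity of order $\theta$, and the densities are bounded.

*Part (a), sigmoid basis.* Let $\varphi_\sigma$ be the centred Gaussian density of width $\sigma$. Integration by parts gives
$$F_s(n):=in\hat f_s(n)=\int_0^{2\pi}(1-e^{int})\,\varphi_\sigma(t-s)\,dt .$$
Thus $|F_s(n)|\le2$. For $\rho_s\ge\sqrt\sigma$,
$$F_s(n)=1-\kappa_nz^n+O(\sigma),\qquad \kappa_n=e^{-\sigma^2n^2/2}\ge1/5. \tag{S6}$$
Within either block, $\kappa_n$ equals a constant $\kappa\ge1/5$ up to $O(\sigma)$.

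The special element behaves as follows, with $n_0=\Omega/2+1$.

- On the low block, $F_0(n)=-in\sigma/\sqrt{2\pi}+O(\sigma^2)$.
- On the high block, $F_0(n)=F_0(n_0)+O(\sigma)$, and $\operatorname{Re}F_0(n_0)\to(1-5^{-1/4})/2>0$.

Assume $\rho\ge\sqrt\sigma$, which fails with probability $O(\Omega^{-1/2})$. Write $u=a_0f_0+\sum_{i=1}^{k-1}a_if_{s_i}$ and $a=\max_{i\ge1}|a_i|$.

For $\gamma\le1$, work on the low block and put $\tilde a=\sigma a_0$. For $\gamma>1$, work on the high block and put $\tilde a=a_0$. On the chosen block,
$$in\hat u(n)=\sum_{i\ge1}a_i(1-\kappa z_i^n)+\tilde a\,B(n)+O\big(\sigma(a+|\tilde a|)\big),$$
where $B$ is affine in $n$, and $|B|$ is bounded above and away from zero.

Let $Y$ be the maximum of $|n\hat u(n)|$ on that block. The last display gives $|\tilde a|\le C(Y+a)$. Taking second differences in $n$ removes the affine terms:
$$\sum_{i\ge1}a_i(z_i-1)^2z_i^n=O(Y+\sigma a)$$
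for $k-1$ consecutive values of $n$. By (S4) with $k-1$ terms,
$$aD'\le C(Y+\sigma a),\qquad D'=\min_i|z_i-1|^2\prod_{j\ne i}|z_i-z_j| .$$
Thus $a\le CY/D'$ whenever $D'/\sigma$ exceeds a sufficiently large constant. We now choose $v$.

- For $\gamma\le1$, we have $Y\le C|Lu|$. Take $v$ in mode $n_0$, orthogonal to $\hat f_0(n_0)\in\mathbb R^2$. Then $|\langle v,Lu\rangle|\le C\Omega^{\gamma-1}a$.
- For $\gamma>1$, we have $Y\le C\Omega^{1-\gamma}|Lu|$. Every unit $v$ in the low block satisfies $|\langle v,Lu\rangle|\le C(a+|a_0|)\le C(a+Y)$.

In both cases, $|Pv|\le\min(1,C\Omega^{-|1-\gamma|}/D')$. This is again trivial when $D'/\sigma$ is bounded. Successive integration, as above, gives $\mathbb E D'^{-\theta/2}<\infty$. The claimed bound follows from $\min(1,x)\le x^{\theta/2}$.

*Part (b).* Let $v=(v_n)$ be any unit vector, with $v_n\in\mathbb C$. The functions $e^{ins}$ are orthogonal under uniform $s$. By (S5), the direction of the sinc response differs from that of $(g_nz^n)_n$ by $O(\min(1,1/(\Omega\rho_s)))$, whose mean tends to zero. Hence (S3) gives
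$$\langle v,\Pi_{\rm sinc}v\rangle\ge\frac1C\sum_n\Big(\frac{g_n}{g_{\max}}\Big)^2|v_n|^2-o(1).$$

For $\gamma\le1$, the sigmoid responses are uniformly bounded. Bound the mean square of $\langle v,Lf_s\rangle$ from below by its variance. Then (S3) and (S6) give
$$\langle v,\Pi_{\rm sigmoid}v\rangle\ge\frac1C\sum_nn^{2\gamma-2}|v_n|^2-o(1).$$

Both errors are uniform in $v$. The weights in the first sum are bounded below on the high block, and on both blocks if $\gamma=0$. Those in the second are bounded below on the low block, and on both blocks if $\gamma=1$. Adding the two inequalities proves the claim for the mixture.

*Part (c).* At $\gamma=2$, the vector chosen for the Fourier basis satisfies all three bounds in (a). The quantity $\mu(v)$ is linear in the mixing weights. ∎

### IV. Proofs of Theorems 5 and 6

*Theorem 5(a).* By orthogonality of the harmonics, exactly $m$ of the available functions have a nonzero response. These responses are multiples of the $m$ coordinate vectors. If at most $k$ of them are kept, $LV$ is almost surely the span of the corresponding coordinate vectors, whatever the couplings. Hence
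$$\lambda\ge p\,\Pr[X\le k-1],\qquad X\sim\operatorname{Bin}(m-1,p).$$

For $p=k/(2m)$, Markov's inequality gives $\Pr[X\ge k]\le1/2$. For $p=(k-k^{2/3})/m$, Chebyshev's inequality gives $\Pr[X\ge k]\le k^{-1/3}$. For $k=1$, use $(1-1/m)^{m-1}\ge1/\mathrm e$. ∎

*Theorem 5(b).* Let $\zeta$ be the mass of $K$ outside $[-h/2,h/2]$. This region corresponds to $|y|>\Delta T/(8q)\ge3$. Since $\sin y/y\ge5/6$ for $|y|\le1$,
$$\zeta\le\frac{3^{1-q}}{(5/6)^q}\le3\cdot2^{-q}\le\frac1{60GM}.$$

Say that a draw *isolates* mode $j$ if the cell containing $\omega_j$ is kept, and no kept cell meets an interval $(\omega_i-h/2,\omega_i+h/2)$ with $i\ne j$. Each such interval meets at most two cells, and none meets the cell of $\omega_j$. Isolation therefore has probability at least
$$p(1-p)^{m-2}\ge1/(\mathrm e\,m).$$

On this event, $\chi(\omega_j)\ge(1-\zeta)/2\ge1/3$. Also $\chi(\omega_i)\le\zeta$ for $i\ne j$, and $\chi(-\omega_i)\le\zeta$ for all $i$. For complex $A$, the update $u=2\operatorname{Re}(A\psi)$ has
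$$\hat u(\omega)=e^{i\omega T/2}\big[A\chi(\omega)+\bar A\chi(-\omega)\big].$$
Choosing $A=v_je^{-i\omega_jT/2}/(g_j\chi(\omega_j))$ produces any prescribed vector $v_j$ in mode $j$, with an error of norm at most $6\zeta G\sqrt M\,|v_j|$.

Let $S$ be the set of modes isolated by at least one of the $k/2$ draws. Then $|S|\le k/2$, and
$$\Pr[j\in S]\ge1-\exp\Big(-\frac{k}{2\mathrm e\,m}\Big)\ge\frac k{7m}.$$

For a unit vector $v$, let $v_S$ be its restriction to $S$. Summing the updates above and applying Cauchy–Schwarz gives a vector $w\in LV$ with
$$|w-v_S|\le\eta|v_S|,\qquad \eta^2=\frac{k}{100m}\le\frac1{100}.$$
By (S2), $|Pv|\ge(|v_S|-\eta)_+/(1+\eta)$. Using $(x-\eta)_+^2\ge x^2/2-\eta^2$, we conclude that
$$\langle v,\Pi v\rangle=\mathbb E|Pv|^2\ge\frac1{1.21}\Big(\frac1{14}-\frac1{100}\Big)\frac km\ge\frac k{20m}.\qquad∎$$

*Theorem 6(a).* We may assume $N<m$ and condition on the algorithm's internal randomness. Since $|b|=1$, evaluating a pulse $c$ reveals only $\langle Lc,b\rangle$. Orthonormalise the queried vectors $Lc$ successively to $w_1,\dots,w_N$, adding an arbitrary new direction whenever a query is dependent. Reveal every overlap $\langle w_i,b\rangle$ to the algorithm.

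Given the first $i-1$ overlaps, the remaining part of $b$ is uniform on a sphere in the orthogonal complement of $w_1,\dots,w_{i-1}$. Hence
$$\mathbb E\langle w_i,b\rangle^2=\frac{1-\sum_{l<i}\mathbb E\langle w_l,b\rangle^2}{m-i+1}=\frac1m$$
by induction. Success requires $\sum_{i\le N}\langle w_i,b\rangle^2\ge1-\delta^2$. Markov's inequality completes the proof. ∎

*Theorem 6(b).* Fix a space $V$ of dimension at most $k$. For nonzero $u\in V$, the entire function $\hat u$ has isolated zeros. Almost every additional frequency therefore reduces any remaining kernel of the evaluation map. It follows that $u\mapsto(\hat u(\omega_1),\dots,\hat u(\omega_k))$ is injective on $V$ for almost all frequency tuples.

By Fubini's theorem, for almost every tuple this map is injective for almost every draw of $V$. At the weak mode $\omega_0$, we then have $|\hat u(\omega_0)|\le C(V)\max_{j\ge1}|\hat u(\omega_j)|$ for all $u\in V$. So (S2) gives $|Pv|\le\min(1,gC(V))$. Dominated convergence yields $\mu(v)\to0$. ∎
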